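\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{thma}[1][Theorem]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Cay}{{\bf Cay}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\gp}[1]{\langle #1\rangle}
\def\MZ{{\mathbb Z}}
\def\tO{{\tilde O}}

\title{Free solvable groups: computations in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the word, power, and conjugacy problems in every free solvable group can be solved in linear time by Monte Carlo algorithms on a word RAM. They can also be solved without error in expected time $O(n\log\log n)$, and deterministically in time $O(n\log n)$. If the rank and the class are part of the input, these bounds grow by a factor of at most $O(\log^*n)$.
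\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the free group of rank $r$ and $S_{r,d}=F/F^{(d)}$ the free solvable group of class $d$. The word problem in $S_{r,d}$ is decidable by the embedding theorem of Magnus \cite{Mag}. Decidability of the conjugacy problem goes back to Matthews \cite{Mat} for $d=2$, and to Kargapolov, Remeslennikov and Sokolov \cite{KR,RS} in general. Polynomial bounds whose degree does not depend on $d$ came much later, in \cite{MRUV} for the word problem and in \cite{Vas} for the conjugacy problem and the power problem (given $u,v$, find $k\in\MZ$ with $u=v^k$ or report that there is none).

The best published worst-case time bounds that we know for general $d$ are due to Ushakov \cite{U}. On inputs of total length $n$, his algorithms for the word and power problems take time $\tO(n^2)$ deterministically and $\tO(n)$ in Monte Carlo form. For conjugacy the corresponding bounds are $\tO(n^5)$ and $\tO(n^4)$. Later papers treat the groups $F/N^{(d)}$ \cite{GSU}, place conjugacy in $\mathsf{TC}^0$ \cite{MVW}, and show that the word problem has logspace randomized streaming algorithms \cite{LLTX} and linear average-case complexity \cite{OS}.

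We bring the Monte Carlo complexity of conjugacy down from quasi-quartic to linear. In the statements below $r,d\ge1$ are part of the input, the implied constants do not depend on them, and
$$\delta=\min\{d,\log^*n\}.$$
Logarithms are to base $2$, and $\log^*n$ is the number of times one must apply $\log$ to $n$ to reach a value at most $1$.

\begin{thma}{\bf\ref{th:CP}.}
The conjugacy problem in $S_{r,d}$ can be solved
\begin{itemize}
\item[(a)] by a Monte Carlo algorithm in time $O(\delta n)$;
\item[(b)] by a Las Vegas algorithm in expected time $O(\delta n\log\log n)$;
\item[(c)] by a deterministic algorithm in time $O(\delta n\log n)$.
\end{itemize}
\end{thma}

\begin{thma}[Theorems]{\bf\ref{th:WP} and \ref{th:PP}.}
The same three bounds hold for the word problem and the power problem. The Monte Carlo algorithm for the word problem is false-biased.
\end{thma}

For each fixed $d$ the bound (a) is $O(n)$. This is optimal, because changing any one letter of a word changes its image in the abelianization. We do not know whether linear time is possible without error, or whether the factor $\log^*n$ can be removed when $d$ is unbounded. That factor comes from the following geometric fact.

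\begin{thma}{\bf\ref{th:sparse}} (special case).
If $d\ge 9\log^*N+2$, then every subgraph of $\Cay(S_{r,d})$ with at most $N$ edges has at most twice as many edges as vertices.
\end{thma}

From \cite{U} we take the level-by-level construction of support graphs, random fingerprints of flows, the treatment of the power problem, and the geometric criterion for conjugacy. There are three new ingredients: a fast certification of fingerprints (Section \ref{se:rank}), the sparsity theorem (Section \ref{se:sparse}), and a way to compare all cyclic permutations of two words at once (Section \ref{se:CP}).

\subsection{Computational model}

We use a random access machine with cells of $O(\log n)$ bits. Arithmetic on cells and drawing a random cell take unit time. Each input letter occupies one cell, and words need not be reduced. The paper \cite{U} counts bit operations, a difference that is invisible in the $\tO$ notation. On our machine its Monte Carlo algorithms for the word and power problems can be run in time $O(n\min\{d,\log n\})$. So for these two problems the gain in (a) lies in the dependence on $d$.

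A Monte Carlo algorithm has a worst-case time bound and errs with probability at most $n^{-c}$, where $c$ is any constant fixed in advance. It is false-biased if the answer $No$ is always correct. A Las Vegas algorithm never errs. We say that a task has \emph{cost} $O(m)$ if it can be performed in Monte Carlo time $O(m)$, in Las Vegas expected time $O(m\log\log n)$, and in deterministic time $O(m\log n)$. Thus we must show that the three problems have cost $O(\delta n)$.

Radix sort orders $m$ tuples of bounded length, with integer entries of absolute value $n^{O(1)}$, in time $O(m+\sqrt n)$. Our algorithms sort only $(\log n)^{O(1)}$ times, so we omit the terms $\sqrt n$, and smaller overheads per call, from all intermediate bounds.

\subsection{Graphs, flows, and covers}

Graphs may have loops and multiple edges. Each edge has a fixed orientation, and a walk may cross it in either direction. A walk with $m$ \emph{steps} occupies vertices at the \emph{times} $0,\dots,m$. Its \emph{support graph} consists of the vertices and edges that it uses. Its \emph{flow} $\pi_w\in\MZ^{E}$ records the signed number of crossings of each edge. A \emph{rotation} of a closed walk is the same cyclic walk started at another time.

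The \emph{rank} of a graph is its first Betti number. An \emph{arc} is a maximal path whose inner vertices have degree $2$; a component which is a cycle counts as one arc. A finite graph of rank $q$ without leaves has between $q$ and $3q$ arcs.

For a connected graph $\Gamma$ and $H\le\pi_1(\Gamma)$, let $\Gamma_H$ be the corresponding cover. Write $\Gamma^{(k)}$ for the cover given by the $k$th derived subgroup. If $\Gamma$ is a bouquet of $r$ loops, then $\Gamma^{(k)}=\Cay(S_{r,k})$. We use the following facts.
\begin{itemize}
\item[(F1)] A closed walk lies in $\pi_1(\Gamma)'$ if and only if its flow is zero. So the vertices of $\Gamma^{(1)}$ can be identified with the flows of walks in $\Gamma$ starting at a base vertex.
\item[(F2)] Let $\Delta\subseteq\Gamma$ be a connected subgraph containing the base vertex. Applying (F1) in $\Gamma_H$ and using induction gives $H^{(k)}\cap\pi_1(\Delta)=(H\cap\pi_1(\Delta))^{(k)}$. In particular, each component of the preimage of $\Delta$ in $\Gamma^{(k)}$ is a copy of $\Delta^{(k)}$.
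\item[(F3)] Contracting a forest $T\subseteq\Gamma$ preserves $\pi_1$. So the induced map $\Gamma^{(k)}\to(\Gamma/T)^{(k)}$ is injective on the fibre over each vertex of $\Gamma$.
\item[(F4)] Every cycle in $\Gamma^{(k)}$ has length at least $3^k$. This follows by induction from \cite[Lemma 2.1]{U}.
\end{itemize}
We also need the ball-growing lemma of Awerbuch \cite{Aw}.

\begin{lemma}\label{le:balls}
Given a graph with $m\ge1$ edges and $0<\varepsilon\le1$, one can delete at most $\varepsilon m$ edges, in linear time, so that every component has diameter at most $2\varepsilon^{-1}\log(2m)$.
\end{lemma}

\begin{proof}
Grow a ball until the number of edges leaving it is at most $\varepsilon$ times the number inside. Delete the leaving edges, set the ball aside, and repeat. A ball that reaches radius $\rho\ge1$ contains at least $(1+\varepsilon)^{\rho-1}$ edges, so $\rho\le1+\varepsilon^{-1}\log m$.
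\end{proof}

\section{Ranking flows}\label{se:rank}

Randomness enters our algorithms only through the following task. An \emph{update} adds an integer of absolute value $n^{O(1)}$ to one coordinate of a vector. We are given several sequences of updates, $m=O(n)$ updates in all, each sequence starting from the zero vector. To \emph{rank} them is to sort all intermediate vectors according to one translation-invariant linear order, chosen by the algorithm, and to number them accordingly. Equal vectors receive equal numbers.

\begin{proposition}\label{pr:rank}
Ranking has cost $O(m)$.
\end{proposition}

The Monte Carlo and deterministic bounds use standard techniques from text fingerprinting \cite{DSST,BKR}. The Las Vegas bound needs two lemmas.

Consider graphs with $O(n)$ edges in which each edge is labeled by a vector with at most one nonzero coordinate. Crossing an edge backwards negates its label. Such a graph is \emph{balanced} if the labels along every closed walk sum to zero. A \emph{test} decides without error whether a graph is balanced, always in time $n^{O(1)}$. The expected times stated for tests refer to balanced inputs.

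\begin{lemma}\label{le:shallow}
Suppose that $\Gamma$ has at most $m$ edges and rank at most $q$, where $1\le q\le m$, and that its components have diameter $O(\frac mq\log n)$. Then $\Gamma$ can be tested in expected time $O(m\log\log n)$.
\end{lemma}

\begin{proof}
Remove leaves repeatedly, which leaves at most $3q$ arcs. Isolated vertices are discarded throughout. Choose an end of an arc as the root of each component.

For a set $B$ of coordinates, obtain $\Gamma_B$ by contracting all edges whose labels vanish on $B$ (such loops are deleted). If $B$ ranges over a partition of the coordinates, then $\Gamma$ is balanced if and only if all the $\Gamma_B$ are. These graphs have at most $m$ edges in total.

Let $k$ be a power of two with $m/q\le k<2m/q$. Distribute the coordinates independently and uniformly among $k$ classes. All the graphs $\Gamma_B$ can be built in time $O(m+kq)=O(m)$: make $k$ copies of the system of arcs, distribute the edges of each arc among its copies, and contract the empty copies. Next split every class at random in two, and do this $\lceil\log\log n\rceil$ times. As in offline graph algorithms \cite{Ep}, each new graph is a contraction of its parent, so each round takes time $O(m)$. We keep track of the images of the roots.

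In each final graph run a breadth-first search from the roots. Store at every vertex the sum of the labels on its tree path, as a sorted list of nonzero entries, and check every edge against the lists at its ends. The time spent on an edge is proportional to one plus the lengths of these two lists.

Suppose that $\Gamma$ is balanced. Then the sum $\phi(x)$ along a path in $\Gamma$ from the root to $x$ is well defined and has $O(k\log n)$ nonzero entries. The list at the image of $x$ in $\Gamma_B$ is the restriction of $\phi(x)$ to $B$. Fix an edge at $x$ whose nonzero coordinate is $i$. Any other coordinate lies in the final class of $i$ with probability at most $1/(k\log n)$. So the expected time spent on this edge is $O(1)$.
\end{proof}

\begin{lemma}\label{le:test}
Every graph with $m$ edges can be tested in expected time $O(m\log\log n)$.
\end{lemma}

\begin{proof}
We delete edges in rounds until none is left. Before each round we remove leaves repeatedly and update the list of arcs and their lengths. Let $s$ be the number of arcs. An arc has \emph{scale} $i\ge0$ if its length lies in $(2^{i-1},2^i]$. Let $m_i$ be the total length of the arcs of scale at most $i$. Then $\sum_i m_i/2^i\le2s$.

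Run Kruskal's spanning forest algorithm on the arcs in order of scale. Let $q_i$ be the number of rejected arcs of scale $i$. The sum of the $q_i$ is the rank, so it is at least $s/3$. Call $i$ \emph{good} if $q_i>0$ and $q_i\ge m_i/(12\cdot2^i)$. The other scales contribute at most $s/6$, so
\begin{equation}\label{eq:good}
\sum_{i\text{ good}}q_i\ge s/6.
\end{equation}

For each good $i$, the accepted arcs of scale at most $i$ and the rejected arcs of scale $i$ form a graph of rank $q_i$ with at most $m_i$ edges. Apply Lemma \ref{le:balls} to it with $\varepsilon=q_i/(2m_i)$. The resulting subgraph $\Delta_i$ has rank at least $q_i/2$. By Lemma \ref{le:shallow} it can be tested in expected time $O(m_i\log\log n)$. If it is not balanced, we stop.

Otherwise extend the accepted edges of $\Delta_i$ to a spanning forest of $\Delta_i$, and delete the remaining edges of $\Delta_i$ from the graph under test. Each deleted edge lies on a cycle of sum zero whose other edges are kept. This stays true when all good scales are treated together, since only $\Delta_i$ contains rejected arcs of scale $i$. So the deletions do not affect whether the graph is balanced.

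The cycle of a deleted edge contains the whole arc through that edge. Hence the edges deleted from $\Delta_i$ lie on distinct arcs of scale $i$, and removal of leaves erases these arcs. They contain at least $(q_i/2)2^{i-1}\ge m_i/48$ edges. Thus the work at good scales takes expected time $O(\log\log n)$ per erased edge.

By \eqref{eq:good}, a round lowers the rank by at least $s/12$, which is at least a twelfth of its value. So there are $O(\log n)$ rounds, and their values of $s$ sum to $O(m)$. In each round, updating the list of arcs takes time $O(s)$ plus the number of erased edges. Kruskal's algorithm, with bucket sort and union-find, takes time $O(s\log\log n+\log n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rank}]
Undoing each sequence before starting the next, we may assume that there is a single sequence, with vectors $f_0,\dots,f_m$. Renumber the coordinates that occur by $1,2,\dots$.

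\emph{Monte Carlo.} Give the coordinates independent uniform weights in $\{1,\dots,W\}$, where $W=n^{O(1)}$ is a sufficiently large power of two. Let $h$ be the linear form with these weights. Compute and sort the numbers $h(f_t)$. Two distinct vectors collide with probability at most $1/W$. If there is no collision, we have sorted the vectors in the order that compares $h$ first and breaks ties lexicographically. This order is translation-invariant.

\emph{Deterministic.} For each dyadic block of coordinates, list in order of time the lexicographic ranks of the restriction to that block, initially and after each of its updates. The list of a block is obtained by merging the lists of its two halves and sorting pairs of ranks. All blocks of one size are handled together in time $O(m)$, and there are $O(\log n)$ sizes.

\emph{Las Vegas.} Run the Monte Carlo algorithm. Take the path with vertices $0,\dots,m$ and labels $f_t-f_{t-1}$. Join successive times having the same value of $h$ by edges labeled $0$. This graph is balanced exactly when there was no collision. Test it by Lemma \ref{le:test}, and run the deterministic algorithm if it is not balanced. For large $W$ the latter event contributes $O(1)$ to the expected time.
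\end{proof}

Each algorithm below calls Proposition \ref{pr:rank} $O(\log n)$ times. We analyze it assuming that all calls are correct. In the Monte Carlo case a union bound controls the error, and a run that exceeds its time bound is cut off.

\section{Sparsity of support graphs}\label{se:sparse}

Isoperimetry in free solvable groups is governed by iterated logarithms, see \cite{SZ}. We need a statement of the same flavor for subgraphs that may be far from F{\o}lner sets, with no dependence on the rank. For an integer $\ell\ge1$, call a finite graph \emph{$\ell$-dense} if $|E|-|V|\ge|E|/\ell>0$.

\begin{lemma}\label{le:descent}
If $\Gamma^{(1)}$ contains an $\ell$-dense subgraph with at most $N$ edges, then $\Gamma$ contains a $64\ell$-dense subgraph with at most $64\ell\log(2N)$ edges.
\end{lemma}

\begin{proof}
Put $L=2\ell$ and $R=2L\log(2N)$. Apply Lemma \ref{le:balls} to the given subgraph with $\varepsilon=1/L$. What remains is $L$-dense. So it has an $L$-dense component, of diameter at most $R$. Let $\Delta$ be a minimal $L$-dense subgraph of this component. It is connected, has no leaves, and is not a cycle. Its arcs are shorter than $L$, because removing an arc lowers $|E|-|V|$ by only $1$.

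We construct a reduced walk in $\Delta$. Let $S\subseteq\Gamma$ be the support graph of its projection. Call a step \emph{fresh} if it adds an edge to $S$. Recall that in a finite connected graph without leaves, other than a cycle, every reduced walk has a reduced continuation through any prescribed edge. We repeatedly append a shortest reduced continuation that ends in a fresh step. We stop when $S$ is the whole image of $\Delta$ or has $M=\lceil2R+14L\rceil$ edges. Note that $M\le64\ell\log(2N)$.

Call an edge of $S$ \emph{close} if it begins a reduced path in $S$, of length at most $L$, that ends at a vertex of degree at least $3$. If $S$ has $b$ leaves, the number of close edges is at most
\begin{equation}\label{eq:close}
L\sum_{\deg y\ge3}\deg y\ \le\ 3L\sum_{\deg y\ge3}(\deg y-2)\ =\ 6L\bigl(|E(S)|-|V(S)|\bigr)+3Lb.
\end{equation}
The projection is locally injective. So if $S$ is the whole image of $\Delta$, then $b=0$ and all edges are close. In that case $S$ is $6L$-dense.

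Suppose now that $S$ has $M$ edges. The projected walk is reduced, so $b\le2$. The ends of our walk are at distance at most $R$ in $\Gamma^{(1)}$. By (F1), the flow of the projected walk is therefore supported on at most $R$ edges. In particular, at most $R$ edges of $S$ are crossed exactly once. Every other edge is crossed by a step that is not fresh.

Take such a step. Follow the walk from it until either the next step is fresh or we are at a vertex of degree at least $3$ in $\Delta$. This takes at most $L$ steps, none of them fresh. Let $y\in S$ be the vertex reached.
\begin{itemize}
\item If the next step is not fresh, then no fresh step was available. Hence $\deg y\ge3$.
\item Suppose that the next step is fresh. We arrived along an edge used earlier, so $y$ had been visited before. If the walk had passed through $y$, the fresh step raises its degree to at least $3$. The only alternative is that the earlier visit was at time $0$ alone. This happens at most once and affects at most $L$ steps.
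\end{itemize}
So at least $M-R-L$ edges are close. By \eqref{eq:close},
$$|E(S)|-|V(S)|\ge\frac{M-R-7L}{6L}\ge\frac{M}{12L},$$
and $S$ is $24\ell$-dense.
\end{proof}

\begin{theorem}\label{th:sparse}
Let $\Gamma$ be a connected graph and $k\ge9\log^*N+2$. Every subgraph of $\Gamma^{(k)}$ with at most $N$ edges satisfies $|E|\le2|V|$.
\end{theorem}

\begin{proof}
A counterexample is $2$-dense. Put $\ell_j=2\cdot64^j$, $N_0=N$, and $N_{j+1}=\ell_{j+1}\log(2N_j)$. By Lemma \ref{le:descent}, $\Gamma^{(k-j)}$ contains an $\ell_j$-dense subgraph with at most $N_j$ edges. The numbers $a_j=N_j/\ell_j^2$ satisfy
$$a_{j+1}=\frac{\log a_j+1+2\log\ell_j}{64\ell_j}\le\max\{1,\log a_j\}.$$
So for $j=\log^*N$ we have $N_j\le\ell_j^2=4\cdot4096^j<3^{8j+2}\le3^{k-j}$. A dense graph contains a cycle, which contradicts (F4).
\end{proof}

Sparsity lets us shorten walks, by one step of Bor\r{u}vka's spanning tree algorithm.

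\begin{lemma}\label{le:forest}
Let $\Delta$ be a finite graph without loops, with nonnegative edge weights, all of whose subgraphs satisfy $|E|\le4|V|$. In linear time one can find a forest in $\Delta$ carrying at least $1/8$ of the total weight.
\end{lemma}

\begin{proof}
Let every vertex select its heaviest edge, breaking ties by a fixed order of the edges. The selected edges form a forest. For each $x\ge0$, the number of vertices that select an edge heavier than $x$ is at least a quarter of the number of edges heavier than $x$. Integrate over $x$, and note that each edge is selected at most twice.
\end{proof}

From now on $\kappa=9\log^*(2n)+2$. The weight of an edge will always be the number of steps that cross it.

\section{The word problem}

Following \cite{U}, a \emph{distinguisher} for $w$ in $S_{r,d}$ is a numbering of the prefixes of $w$ in which two prefixes have the same number exactly when they are equal in $S_{r,d}$. From it one obtains, by sorting, the support graph and the flow of $w$ in $\Cay(S_{r,d})$.

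\begin{proposition}\label{pr:dist}
For a word $w$ of length $n$, a distinguisher in $S_{r,d}$ and the largest $s\le d$ with $w\in F^{(s)}$ can be computed at cost $O(\delta n)$.
\end{proposition}

\begin{proof}
By (F4) we may assume that $d=O(\log n)$. More generally, given a walk $w$ of length $m\le n$ in a graph $\Gamma$, we number its times according to the vertices that its lift occupies in $\Gamma^{(d)}$.

A \emph{lifting} ranks the flows of the prefixes of $w$. By (F1) this names the vertices of the support graph of $w$ in $\Gamma^{(1)}$. An edge of that graph is named by its origin and its image in $\Gamma$. We then replace $\Gamma$ by this support graph and $d$ by $d-1$, as (F2) allows. A lifting has cost $O(m)$.

Perform $\min\{d,\kappa\}$ liftings. If levels remain, Theorem \ref{th:sparse} and Lemma \ref{le:forest} give a forest $T$ in the current graph $\Delta$ carrying at least $m/8$ steps. Contract it, delete those steps, and continue recursively in $\Delta/T$. By (F3), two times occupy the same vertex in the final cover if and only if they occupy the same vertex of $\Delta$ and get the same number in the recursive call.

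The lengths decrease geometrically, so the total cost is $O(\min\{d,\kappa\}\,n)$. The number $s$ is the number of liftings after which the walk is still closed, counted up to the first failure.
\end{proof}

\begin{theorem}\label{th:WP}
The word problem in $S_{r,d}$ has cost $O(\delta n)$. The Monte Carlo algorithm is false-biased.
\end{theorem}

\begin{proof}
Answer $No$ as soon as a lifting produces a walk that is not closed. Otherwise answer $Yes$, also when the run is cut off.

Whatever the random weights are, a lifting produces the support graph of the walk in the abelian cover defined by the form $h$. This is an image of the true support graph under a graph morphism. Morphisms and contractions map derived subgroups into derived subgroups. So if $w\in F^{(d)}$, then after $j\le d$ liftings the walk is closed and lies in the $(d-j)$th derived subgroup of the current fundamental group. Hence the answer is $Yes$.
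\end{proof}

\section{The power problem}

We follow the reduction in \cite[Section 5]{U}. It rests on Malcev's description of centralizers \cite{Mal}, of which we need only the following part.

\begin{lemma}\label{le:central}
Let $N\trianglelefteq\pi_1(\Gamma)$, and let $g$ have infinite order modulo $N$. If $a\in N$ and $[g,a]\in N'$, then $a\in N'$.
\end{lemma}

\begin{proof}
The flow of $a$ in $\Gamma_N$ has finite support and is invariant under the deck transformation $g$. All orbits of $g$ on edges are infinite, so this flow is zero.
\end{proof}

\begin{theorem}\label{th:PP}
The power problem in $S_{r,d}$ has cost $O(\delta n)$.
\end{theorem}

\begin{proof}
If $v=1$ in $S_{r,d}$, it suffices to test whether $u=1$. Otherwise find $s<d$ with $v\in F^{(s)}\setminus F^{(s+1)}$. A distinguisher for $vu$ in $S_{r,s}$ gives the flows $\pi_u$ and $\pi_v\ne0$ in $\Cay(S_{r,s})$.

If $u=v^k$ in $S_{r,d}$, then $\pi_u=k\pi_v$ and $[u,v]\in F^{(d)}$. Conversely, these two conditions say that $a=uv^{-k}$ lies in $F^{(s+1)}$ and commutes with $v$ modulo $F^{(d)}$. Lemma \ref{le:central}, applied with $N=F^{(s+1)},\dots,F^{(d-1)}$ in turn, gives $a\in F^{(d)}$. The first condition determines $k$ and is checked in linear time. The second is checked by Theorem \ref{th:WP}.
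\end{proof}

\section{The conjugacy problem}\label{se:CP}

The algorithm of \cite{U} tries $O(n)$ conjugators and solves $O(n^2)$ power problems for each. We first use translation-invariant orders to determine the conjugator up to a cyclic ambiguity. We then carry this ambiguity up the derived series, and resolve it at the last level by string matching.

\subsection{Geometric criterion}

Let $\Gamma$ be connected. A normal subgroup $N$ of $\pi_1(\Gamma)$ makes sense at every base vertex. Closed walks $u,v$ are \emph{conjugate modulo $N$} if $z^{-1}uzv^{-1}\in N$ for some walk $z$ from the origin of $u$ to the origin of $v$. Part (a) of the next lemma is \cite[Theorem 6.4]{U} in the language of covers; see also \cite{GSU}.

\begin{lemma}\label{le:crit}
Let $N\trianglelefteq\pi_1(\Gamma)$, with base vertex at the origin of $u$, and put $H=\gp uN$.
\begin{itemize}
\item[(a)] The walks $u,v$ are conjugate modulo $N'$ if and only if some closed lift of $v$ to $\Gamma_H$ has the same flow as the lift of $u$ at the base vertex.
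\item[(b)] Suppose that this holds, and that $u$ has infinite order modulo $N$ or lies in $N\setminus N'$. Then some rotations of $u$ and $v$ have a common origin and are congruent modulo $N$. Moreover, $u$ and $v$ are conjugate in their joint support graph $\Delta$ modulo $(N\cap\pi_1(\Delta))'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (F1), the condition on flows says that some conjugate of $v$ lies in $uH'$. The map $a\mapsto u^{-1}a^{-1}ua$ is an endomorphism of the abelian group $N/N'$, and its image is $H'/N'$. So modulo $N'$ the coset $uH'$ consists exactly of the conjugates of $u$ by elements of $N$.

(b) The hypothesis gives $u\notin H'$. So the two lifts have the same nonzero flow, and they share a vertex. Rotate both walks to start there, and take this as the new base vertex. The cover still corresponds to $H=\gp uN$, and now $uv^{-1}\in H'\le N$. Both lifts lie in the cover of $\Delta$ with group $H\cap\pi_1(\Delta)=\gp u(N\cap\pi_1(\Delta))$. Apply (a) to $\Delta$.
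\end{proof}

\subsection{Aligning two words}

\begin{lemma}\label{le:align}
Let $P$ and $Q$ be nonempty sets of prefixes of words $u$ and $v$, respectively, and let $s\le d$. At cost $O(\delta n)$ one can find $a\in P$ and $b\in Q$ with the following property: if $zQ=P$ as subsets of $S_{r,s}$, then $zb=a$ in $S_{r,s}$.
\end{lemma}

\begin{proof}
Consider more generally two walks in a graph $\Gamma$, each with some marked times, such that all marked times occupy one vertex. A \emph{$k$-match} is a pair of lifts of the walks to $\Gamma^{(k)}$ with the same set of marked vertices. We find a marked time of each walk such that the two occupy the same vertex in every $k$-match. The lemma is the case of a bouquet and $k=s$.

For $k=0$ any choice works. For $k\ge1$, rank the flows of the prefixes of both walks in one call. In each walk keep only the marks with the least flow, and let $a,b$ be kept marks of the two walks. Rank again, now measuring flows forwards and backwards from $a$ and from $b$. This gives the joint support graph $\Delta$ of a pair of lifts to $\Gamma^{(1)}$ in which $a$ and $b$ meet.

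Project any $k$-match to $\Gamma^{(1)}$, whose vertices we regard as flows. Along each projected walk the vertices differ from the flows of the prefixes by a constant vector. Since the order is translation-invariant, the kept marks of each walk are exactly those that occupy the least marked vertex. So $a$ and $b$ meet in $\Gamma^{(1)}$, and the kept marks of the two walks occupy the same set in $\Gamma^{(k)}$. By (F2), the match is a $(k-1)$-match over $\Delta$, up to a deck transformation. We continue with $\Delta$ and $k-1$.

After every $\kappa$ such steps we contract a forest carrying at least $1/8$ of the steps, as in Proposition \ref{pr:dist}. If several marked times of a walk merge, we remember one of them. Matches map to matches, and by (F3) an answer for the contracted walks is an answer for the original ones. The cost is estimated as before.
\end{proof}

A \emph{graded pair} $(\Gamma,\eta,u,v)$ consists of a finite connected graph, two closed walks in it, and a function $\eta:E(\Gamma)\to\{0,\pm1\}$ whose additive extension to walks satisfies
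$$\eta(u)=\eta(v)=p>0.$$
We orient the edges so that $\eta\ge0$ on them. Let $K$ be the kernel of $\eta$ on $\pi_1(\Gamma)$. The pair is \emph{$k$-conjugate} if $u$ and $v$ are conjugate modulo $K^{(k)}$.

Let $\Gamma\times\MZ$ be the cover in which an edge $e$ from $x$ to $x'$ lifts to edges $(e,y)$ from $(x,y)$ to $(x',y+\eta(e))$. Each of its components is a copy of $\Gamma_K$. We call $y$ the \emph{height} of $(x,y)$.

\begin{proposition}\label{pr:graded}
At cost $O(\delta n)$ one can either decide whether $u,v$ are conjugate in $S_{r,d}$, or construct a graded pair and a number $1\le k<d$ such that they are conjugate if and only if the pair is $k$-conjugate. The walks of the pair have total length $n$, and its graph is their support graph.
\end{proposition}

\begin{proof}
Apply Proposition \ref{pr:dist} to both words. The answer is clear unless $u,v\in F^{(s)}\setminus F^{(s+1)}$ for the same $s<d$. Put $\Gamma=\Cay(S_{r,s})$ and $G=\pi_1(\Gamma)=F^{(s)}$.

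Let $P$ consist of the prefixes of $u$ whose endpoints are incident with $\supp\pi_u$, and define $Q$ in the same way for $v$. If $zvz^{-1}=u$ in $S_{r,d}$, then $z$ translates $\pi_v$ to $\pi_u$, so $zQ=P$ in $S_{r,s}$. Take $a,b$ from Lemma \ref{le:align} and replace $u,v$ by their cyclic permutations $a^{-1}ua$ and $b^{-1}vb$. Now every conjugator lies in $G$. The question becomes whether the closed walks $u,v$ in $\Gamma$ are conjugate modulo $G^{(d-s)}$.

Compute their flows from a distinguisher for $uv$. If $\pi_u\ne\pi_v$, answer $No$. If the flows agree and $d=s+1$, answer $Yes$. Otherwise put $k=d-s-1$.

Choose the edge $e_0\in\supp\pi_u$ that $u$ and $v$ together cross least often. For a walk $w$ put
$$\eta(w)=\pm\pi_w(e_0),\qquad \phi(w)=p\,\pi_w-\eta(w)\,\pi_u,$$
where the sign is chosen so that $p=\eta(u)>0$. Let $I$ be the kernel of $\phi$ on $G$. Then $u,v\in I$, and the kernel of $\eta$ on $I$ is $G'$. A vertex of $\Gamma_I$ is given by a vertex of $\Gamma$ and a value of $\phi$. Deck transformations translate the second coordinate.

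The number of crossings of $e_0$, multiplied by $|\supp\pi_u|$, is at most $n$. So the values of $\phi$ on the prefixes of $u$ and $v$ arise from $O(n)$ updates. Rank them in one call, and compute the flow of a lift of each walk to $\Gamma_I$. These flows are nonzero. For each walk, consider the times whose vertices are incident with the support of its flow. Among them choose one minimizing first the number of the vertex of $\Gamma$, and then the value of $\phi$. If the two chosen vertices of $\Gamma$ differ, answer $No$. Otherwise rotate the walks to start at the chosen times, lift them to $\Gamma_I$ from a common vertex, and compute their joint support graph $\Delta$ by one more ranking. Output $(\Delta,\eta,u,v)$, with $\eta$ pulled back to $\Delta$.

Suppose that $u,v$ are conjugate modulo $G^{(k+1)}$. Lifting a conjugating walk gives lifts of $u,v$ that are conjugate in $\Gamma_I$ modulo $G^{(k+1)}\le I'$. These lifts have equal flows, so the chosen times meet in them. Up to a deck transformation they are therefore the lifts that we constructed. By Lemma \ref{le:crit}(b) with $N=G^{(k)}$, and by (F2), the output is $k$-conjugate. The converse follows by projecting to $\Gamma$.
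\end{proof}

\begin{lemma}\label{le:last}
Whether a graded pair with walks of total length at most $n$ is $1$-conjugate can be decided at cost $O(n)$.
\end{lemma}

\begin{proof}
The cover with group $\gp uK=\eta^{-1}(p\MZ)$ is a component of $\Gamma\times\MZ/p\MZ$. The flow of a lift to the latter graph is a cyclic sequence of $p\le n$ vectors in $\MZ^{E(\Gamma)}$, and changing the lift shifts the sequence. Lifts with the same nonzero flow lie in the same component. So by Lemma \ref{le:crit}(a), the pair is $1$-conjugate exactly when the sequences of $u$ and $v$ are cyclic shifts of each other. Rank the $2p$ vectors and apply linear-time string matching \cite{KMP}.
\end{proof}

\subsection{The successor of a graded pair}

Given a graded pair, define a cover $\widehat\Gamma$ of $\Gamma$, in general disconnected. Its vertices are the pairs $(x,gK')$ with $g\in\pi_1(\Gamma,x)$. An edge $e$ from $x$ to $x'$ lifts to an edge from $(x,gK')$ to $(x',e^{-1}geK')$.

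The walk $u$ has a closed lift in which each time occupies the vertex given by the rotation of $u$ at that time. The same holds for $v$. Let $\Gamma^*$ be the joint support graph of these two lifts. If it is connected, it forms a graded pair with the lifts and the pullback of $\eta$. We call this pair the \emph{successor}.

\begin{lemma}\label{le:succ}
For $k\ge2$, a graded pair is $k$-conjugate if and only if $\Gamma^*$ is connected and the successor is $(k-1)$-conjugate. If $\Gamma^*$ is connected, then:
\begin{itemize}
\item[(a)] each component of $\Gamma^*\times\MZ$ embeds in $(\Gamma_K)^{(1)}$;
\item[(b)] $\Gamma^*$ has at most one loop, and $\eta=1$ on it;
\item[(c)] if $\eta_0:E(\Gamma)\to\{0,\pm1\}$ and $\eta_0(u)>0$, then on closed walks of $\Gamma^*$ the pullback of $\eta_0$ is a positive rational multiple of $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
The component of $\widehat\Gamma$ containing the lift of $u$ has fundamental group $C=\{g:[g,u]\in K'\}$. By Lemma \ref{le:central}, $C\cap K=K'$. So $\eta$ embeds $C/K'$ in $\MZ$. This proves (a). It also proves (c), since $\eta_0$ vanishes on $K'$.

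If $z^{-1}uzv^{-1}\in K^{(k)}$, then $z$ lifts to a walk between the origins of the two lifts. So these lifts lie in one component of $\widehat\Gamma$ and are conjugate there modulo $(C\cap K)^{(k-1)}$. By Lemma \ref{le:crit}(b) and (F2), $\Gamma^*$ is connected and the successor is $(k-1)$-conjugate. The converse follows by projection.

A loop at $(x,gK')\in\Gamma^*$ lies over a loop $e$ that commutes with $g$ modulo $K'$. Since $e\notin K'$, Lemma \ref{le:central} gives $\eta(e)=1$, and then $g\equiv e^p$ modulo $K'$. As $g$ is conjugate to $u$ modulo $K'$, we get $\pi_u=p\,\pi_e$. This determines $e$, and hence the vertex $(x,gK')$, proving (b).
\end{proof}

Contracting a forest never removes steps along a loop, so we store those steps in compressed form. In a graded pair we may \emph{distinguish} one loop $c$ with $\eta(c)=1$. Every maximal run of steps along $c$ is then reduced to a power of $c$ and stored as an exponent. The \emph{size} $\mu$ of the pair is the number of all other steps. In a successor, the loop is distinguished whenever there is one. In our graphs all edges except possibly $c$ are crossed by the walks, so a pair occupies $O(1+\mu)$ cells.

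\begin{proposition}\label{pr:succ}
Consider a graded pair of size $\mu$, with walks of total length at most $n$. If it has a successor, of size $\mu^*$, then the successor can be computed at cost $O(1+\mu+\mu^*)$. If $\Gamma^*$ is disconnected, the same algorithm detects this at cost $O(n)$.
\end{proposition}

\begin{proof}
We describe the computation for $u$. The walk $v$ is processed in the same way and in the same calls to all subroutines.

\emph{Encoding rotations.} Repeat $u$ in both directions and lift the resulting walk to $\Gamma\times\MZ$. Let $h_t$ be the height at time $t\in\MZ$, so that $h_{t+|u|}=h_t+p$. The edges $(e,y)$ with $e\ne c$ form \emph{layer} $y$. Each layer is crossed finitely often. Let $L_t(y)\in\MZ^{E(\Gamma)}$ be the flow in layer $y$ of all steps up to time $t$, and put
$$\Psi_t=\sum_{j\in\MZ}L_t(h_t+j)\,\xi^j.$$
This formal series has finitely many terms with $j>0$, and it depends only on $t$ modulo $|u|$.

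Lift the rotation at time $t$ from height $0$. Its flow, with the edges over $c$ omitted, is $(\xi^p-1)\Psi_t$. By (F1), two rotations with a common origin are congruent modulo $K'$ exactly when their lifts have equal flows. The difference of these flows is the flow of a closed walk, and the edges over $c$ form a line. So nothing is lost by omitting those edges. Finally, multiplication by $\xi^p-1$ is injective on our series. Hence two times, of the same walk or of different walks, occupy the same vertex of $\Gamma^*$ if and only if they occupy the same vertex of $\Gamma$ and have the same series $\Psi$.

\emph{Removing exponents.} A step along $c^{\pm1}$ multiplies $\Psi$ by $\xi^{\mp1}$. So a run lifts to a loop if $\Psi=0$ on it, and otherwise lifts to edges that are not loops.

To see where $\Psi$ vanishes, slide the window $[t,t+|u|]$ through one period, passing over each run in one move. Maintain the flow of the window on the layers, together with the number of its nonzero entries. There are $O(\mu)$ changes, and the edges involved can be indexed beforehand by sorting. So this takes time $O(1+\mu)$.

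Write out in full the runs on which $\Psi\ne0$. They have at most $\mu^*$ steps in total (at most $n$ if $\Gamma^*$ is disconnected). If $\Psi$ vanishes somewhere, cut the cyclic walk at all such times and set aside the runs on which $\Psi=0$. Since $\Psi_{t+1}$ is determined by $\Psi_t$ and the next step, each remaining piece can be treated as a finite walk starting with empty layers. It remains to compare the series along finite or periodic walks, given explicitly, whose lengths or periods sum to $m=O(\mu+\mu^*)$.

\emph{Comparing the series.} The step from time $t-1$ to time $t$ can change only layer $\min\{h_{t-1},h_t\}$. Thus the history of each layer is a sequence of updates. For a periodic walk, layers $y$ and $y+p$ have the same history up to a shift of time, so layers $0,\dots,p-1$ suffice. Altogether there are at most $m$ updates, and one ranking names all the vectors $L_t(y)$.

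As in the description of a lamplighter group by two trees, split $\Psi_t$ into
$$A_t=\bigl(L_t(h_t),L_t(h_t+1),\dots\bigr),\qquad B_t=\bigl(L_t(h_t-1),L_t(h_t-2),\dots\bigr).$$
Let $t^\pm$ be the last time before $t$ with height $h_t\pm1$. Heights change by at most $1$ per step. So the layers above $h_t$ do not change between $t^+$ and $t$, and the layers below $h_t-1$ do not change between $t^-$ and $t$. Therefore
\begin{equation}\label{eq:stack}
A_t=\bigl(L_t(h_t),\,A_{t^+}\bigr),\qquad B_t=\bigl(L_t(h_t-1),\,B_{t^-}\bigr),
\end{equation}
where the tail is the zero sequence if the time in question does not exist.

Finding $t^\pm$, and finding the latest updates of layers $h_t$ and $h_t-1$, are predecessor searches among pairs (height, time). We answer them all by sorting the queries together with the data. For a periodic walk each pair is first translated by a multiple of $(p,|u|)$ to bring its height into $[0,p)$.

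Now \eqref{eq:stack} defines a self-map of a labeled set with $O(m)$ elements. The set has an element for each $A_t$ and each $B_t$, with times taken modulo the period where there is one, and a fixed point for the zero sequence. Each element is labeled by the name of its first term and is mapped to its tail. Two sequences are equal exactly when the labels along the two forward orbits agree. The partition by this relation is the coarsest partition that respects the labels and the map, and the algorithm of Paige, Tarjan and Bonic \cite{PTB} computes it in linear time.

This names the vertices of $\Gamma^*$. We name its edges by sorting, check that it is connected, and compress the runs along its loop.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{th:CP}
The conjugacy problem in $S_{r,d}$ has cost $O(\delta n)$.
\end{theorem}

\begin{proof}
If $3^{d-1}>n$, then $u,v$ are conjugate in $S_{r,d}$ only if they are conjugate in $F$. Indeed, either both are trivial in $S_{r,d}$ or Lemma \ref{le:crit}(b) applies with $N=F^{(d-1)}$. In both cases some cyclic permutations agree in $S_{r,d-1}$, hence in $F$ by (F4). So we may assume that $d=O(\log n)$.

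Apply Proposition \ref{pr:graded}. While $k>1$, pass to the successor and decrease $k$ by one, answering $No$ if there is no successor. When $k=1$, write out all runs and apply Lemma \ref{le:last}. This is correct by Lemma \ref{le:succ}, and it has cost $O(dn)$.

To obtain cost $O(\kappa n)$, we group the successor computations into phases and shorten the walks after each phase. A phase starts from a pair on a graph $\Gamma_0$ and proceeds as follows, unless the algorithm ends first.
\begin{enumerate}
\item Compute $\kappa+1$ successors, on graphs $\Gamma_1,\dots,\Gamma_{\kappa+1}$. Let $\mu_i$ be the size of the pair on $\Gamma_i$.
\item Find a forest $T\subseteq\Gamma_\kappa$ carrying at least $\mu_\kappa/8$ steps.
\item Choose an edge $e_0\notin T$ of $\Gamma_\kappa$ with $\pi_u(e_0)\ne0$. Let $\eta_0$ be $\pm1$ on $e_0$ and $0$ elsewhere, with $\eta_0(u)>0$.
\item In $\Gamma_{\kappa+1}$, replace $\eta$ by the pullback of $\eta_0$ and contract the preimage of $T$.
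\end{enumerate}

Step (2) is possible for the following reason. By Lemma \ref{le:succ}(a) and (F2), each component of $\Gamma_\kappa\times\MZ$ embeds in $X^{(\kappa)}$, where $X$ is a component of $\Gamma_0\times\MZ$. Take any subgraph $(V,E)$ of $\Gamma_\kappa$ that avoids the loop. The part of its preimage spanned by heights $0$ and $1$ has $2|V|$ vertices and between $|E|$ and $2n$ edges. Theorem \ref{th:sparse} gives $|E|\le4|V|$, so Lemma \ref{le:forest} applies.

Step (3) is possible because the flow of the closed walk $u$ is nonzero, and so is not supported on a forest. In step (4), Lemma \ref{le:succ}(c) shows that the new grading has the same kernel as the old one, takes equal positive values on $u$ and $v$, and equals $1$ on the distinguished loop. It vanishes on the preimage of $T$, which is a forest. So the contraction yields a graded pair and does not affect $k$-conjugacy.

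It remains to add up the costs. For $i\ge1$ the number $\mu_i$ counts the steps along edges that are not loops, and lifts of such edges are not loops. Hence $\mu_1\le\dots\le\mu_{\kappa+1}$. By Proposition \ref{pr:succ}, a phase has cost
$$O\bigl(\mu_0+\kappa(1+\mu_\kappa)+\mu_{\kappa+1}\bigr).$$
A complete phase deletes at least $\mu_\kappa/8$ steps, and the total length of the walks, runs included, never increases. So the values $\mu_\kappa$ of the complete phases sum to at most $8n$.

The $\mu_{\kappa+1}-\mu_\kappa$ steps that leave the loop at the last successor cross edges joining distinct vertices of one fibre over $\Gamma_\kappa$. A component of the preimage of $T$ meets each fibre at most once. So these edges are neither contracted nor turned into loops, and the steps are counted throughout the next phase. If that phase is complete and has sizes $\mu_i'$, it follows that
$$\mu_0'\le\mu_{\kappa+1}\le\mu_\kappa+\mu_\kappa'.$$
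This bounds the sum of all the terms $\mu_0$ and $\mu_{\kappa+1}$ by $O(n)$, apart from those of the first phase and the last two. These three phases have cost $O(\kappa n)$, since every size is at most $n$. There are $O(\log n)$ phases, so the total cost is $O(\kappa n)$.

Using the first version when $d\le\kappa$ and the second otherwise gives cost $O(\delta n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aw} B.~Awerbuch, \emph{Complexity of network synchronization}, J. ACM 32 (1985), pp.~804--823.

\bibitem{BKR} D.~Belazzougui, R.~Kolpakov, and M.~Raffinot, \emph{Various improvements to text fingerprinting}, arXiv:1301.3488.

\bibitem{DSST} G.~Didier, T.~Schmidt, J.~Stoye, and D.~Tsur, \emph{Character sets of strings}, J. Discrete Algorithms 5 (2007), pp.~330--340.

\bibitem{Ep} D.~Eppstein, \emph{Offline algorithms for dynamic minimum spanning tree problems}, J. Algorithms 17 (1994), pp.~237--250.

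\bibitem{GSU} F.~Gul, M.~Sohrabi, and A.~Ushakov, \emph{Magnus embedding and algorithmic properties of groups $F/N^{(d)}$}, arXiv:1501.01001.

\bibitem{KR} M.~I. Kargapolov and V.~N. Remeslennikov, \emph{The conjugacy problem for free solvable groups}, Algebra i Logika Sem. 5 (1966), pp.~15--25.

\bibitem{KMP} D.~Knuth, J.~Morris, and V.~Pratt, \emph{Fast pattern matching in strings}, SIAM J. Comput. 6 (1977), pp.~323--350.

\bibitem{LLTX} M.~Lohrey, L.~L\"uck, A.~Thumm, and J.~Xochitemol, \emph{Streaming algorithms for groups and semigroups}, arXiv:2202.04060.

\bibitem{Mag} W.~Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. 40 (1939), pp.~764--768.

\bibitem{Mal} A.~Malcev, \emph{On free solvable groups}, Soviet Math. Doklady 1 (1960), pp.~65--68.

\bibitem{Mat} J.~Matthews, \emph{The conjugacy problem in wreath products and free metabelian groups}, Trans. Amer. Math. Soc. 121 (1966), pp.~329--339.

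\bibitem{MRUV} A.~Miasnikov, V.~Roman'kov, A.~Ushakov, and A.~Vershik, \emph{The word and geodesic problems in free solvable groups}, Trans. Amer. Math. Soc. 362 (2010), pp.~4655--4682.

\bibitem{MVW} A.~Miasnikov, S.~Vassileva, and A.~Wei\ss, \emph{The conjugacy problem in free solvable groups and wreath products of abelian groups is in $\mathsf{TC}^0$}, arXiv:1612.05954.

\bibitem{OS} A.~Olshanskii and V.~Shpilrain, \emph{Linear average-case complexity of algorithmic problems in groups}, arXiv:2205.05232.

\bibitem{PTB} R.~Paige, R.~E. Tarjan, and R.~Bonic, \emph{A linear time solution to the single function coarsest partition problem}, Theoret. Comput. Sci. 40 (1985), pp.~67--84.

\bibitem{RS} V.~N. Remeslennikov and V.~G. Sokolov, \emph{Certain properties of Magnus embedding}, Algebra i Logika 9 (1970), pp.~566--578.

\bibitem{SZ} L.~Saloff-Coste and T.~Zheng, \emph{Random walks on free solvable groups}, arXiv:1307.5332.

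\bibitem{U} A.~Ushakov, \emph{Algorithmic theory of free solvable groups: randomized computations}, J. Algebra 407 (2014), pp.~178--200; arXiv:1407.1691.

\bibitem{Vas} S.~Vassileva, \emph{Polynomial time conjugacy in wreath products and free solvable groups}, Groups Complex. Cryptol. 3 (2011), pp.~105--120.

\end{thebibliography}
\end{document}
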